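\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\T}{{\bf T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}

\title{Inverse hyperbolic problems inside the ergoregion.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the determination of a stationary Lorentzian metric by boundary
measurements when the spatial part of the wave operator is not elliptic.
In two space dimensions we prove that the measurements determine the metric
inside the ergoregion, up to the horizon. We show that this is false in every
higher dimension, and that it can fail across a degenerate ergosphere.
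Beyond a horizon even the conformal class may be undetermined, although every
point exchanges signals with the boundary.
\end{abstract}

\section{Introduction.}

We begin with a review of the inverse problem for a stationary metric.

Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded domain, possibly with
obstacles. Let $g$ be a smooth metric of signature $(1,-1,\dots,-1)$ on
$\R\times\overline\Omega$, independent of $t=x_0$. Put
$\G^{jk}=\sqrt{|g|}\,g^{jk}$. Since $n\ge2$, the matrix $\G$ determines $g$.
Consider the problem
\begin{equation}\label{1.1}
Pu\equiv\sum_{j,k=0}^n\p_j(\G^{jk}\p_ku)=0,\qquad
u|_{t\ll0}=0,\qquad u|_{\R\times\p\Omega}=f .
\end{equation}
A hypersurface $S\subset\overline\Omega$ with normal $\nu$ is called
\emph{timelike} if $\R\times S$ is timelike, i.e.\ if
$\sum_{j,k=1}^ng^{jk}\nu_j\nu_k<0$. We always assume that $g^{00}>0$ and that
$\p\Omega$ is timelike. Then (\ref{1.1}) is well posed, its solutions propagate
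along causal curves, and they grow at most exponentially in $t$
(cf.\ [H1], \S24.1).

Let $\Gamma\subset\p\Omega$ be nonempty, open and connected, with $g_{00}>0$ on
$\Gamma$. The Dirichlet-to-Neumann (DN) operator $\Lambda$ sends
$f\in C_0^\infty(\R\times\Gamma)$ to the derivative of $u$ along the unit normal
of $g$ on $\R\times\Gamma$. A map
$$
\psi(t,x)=(t+\alpha(x),\varphi(x)),
$$
where $\varphi$ is a diffeomorphism onto its image, will be called
\emph{stationary}. Stationary maps that fix $\R\times\Gamma$ do not change
$\Lambda$. Eskin proved the following converse ([E1], Theorems 3.1 and 2.3).

\begin{theorem}\label{t1.1}
Let $g_1,g_2$ be metrics over $\Omega_1,\Omega_2$ with $\Lambda_1=\Lambda_2$ on
$\R\times\Gamma$. Then over a one-sided neighborhood of each point of $\Gamma$
they are related by a stationary isometry that is the identity over $\Gamma$.
If $\Gamma$ is the whole outer boundary and both metrics satisfy
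\begin{equation}\label{1.2}
g_{00}>0\quad\mbox{everywhere},
\end{equation}
then there is such an isometry of $\R\times\overline\Omega_1$ onto
$\R\times\overline\Omega_2$.
\end{theorem}

Condition (\ref{1.2}) says that the spatial part of $P$ is elliptic. For the
acoustic metric $dt^2-|dx-v\,dt|^2$ it says that $|v|<1$. The set $\{g_{00}<0\}$
is the \emph{ergoregion}, and $Z=\{g_{00}=0\}$ is the \emph{ergosphere}.
Signals may well leave an ergoregion. One is therefore led to ask whether
Theorem \ref{t1.1} holds without (\ref{1.2}) on the part of $\Omega$ that
exchanges signals with $\Gamma$.

Eskin [E2] showed that $\Lambda$ determines the metric up to the ergosphere, and
raised the problem of recovering the horizon behind it. For $n=2$ and a
noncharacteristic ergosphere, [EH] and [E3] recover the horizon of a black hole
up to a change of variables. In [E3] this change is a homeomorphism built from
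the two families of zero-energy characteristics. The metric between the
ergosphere and the horizon is not recovered there. The extension of Theorem
\ref{t1.1} to metrics analytic in time [E4] retains the ellipticity. The results
for general Lorentzian metrics require curvature bounds and a known conformal
class [AFO], or closeness of one metric to the Minkowski metric [ORS].
The counterexamples of [OS] rest on regions that cannot send signals to the
boundary or cannot receive signals from it.

In \S2 we formulate the main theorem (Theorem \ref{t2.1}), which removes
(\ref{1.2}) when $n=2$, and we construct two counterexamples that limit any
further extension. The main theorem is proved in \S3.

The proof of Theorem \ref{t1.1} is a version of Belishev's Boundary Control
method [B]. It needs the positivity of the energy and Tataru's unique
continuation theorem [T], and neither is available in an ergoregion. We use
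instead the fact that in a two-dimensional ergoregion one of the \emph{space}
variables is a time function. After a Laplace transform in $t$ we obtain a
one-dimensional inverse problem, which degenerates on $Z$ like the Tricomi
equation. Solving it, we find that the map of [E3], corrected by a shift of
time, is an isometry. To pass from an ergoregion to an elliptic region behind it
we adapt the Goursat coordinates and the Green's formulas of [E1] to a
degenerate energy. The continuation of the isometry by means of Green's
functions is in the spirit of [LTU].

\section{The inverse problem in the presence of an ergoregion.}

Denote by $\Sigma$ the set where the ergosphere is singular or characteristic:
$$
\Sigma=\Big\{x\in Z:\ \sum_{j,k=1}^ng^{jk}\,\p_jg_{00}\,\p_kg_{00}=0\Big\}.
$$
Let $\Omega^{\rm ext}$ be the component of $\{g_{00}>0\}$ adjacent to $\Gamma$.
The \emph{accessible region} $D$ is the smallest open set with
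$\Omega^{\rm ext}\subset D\subset\Omega$ that has the following properties.
\begin{itemize}
\item[(a)] If $p\in\Omega\setminus\Sigma$ lies on a smooth timelike hypersurface,
one side of which is contained in $D$ near $p$, then $p\in D$.
\item[(b)] If $D$ contains a punctured neighborhood of $p\in\Omega$, then $p\in D$.
\end{itemize}
Such a smallest set exists. Indeed, if $\{x_n<0\}$ is the given side in (a), then
sweeping with the timelike surfaces $x_n+|x'|^2={\rm const}$ forces a fixed
neighborhood of $p$ into every open set that satisfies (a). Hence the interior of
the intersection of all admissible sets is admissible.

Wherever $D$ is bounded by a smooth hypersurface in $\Omega\setminus\Sigma$, this
hypersurface is characteristic, i.e.\ it is a horizon. For a timelike piece could
be crossed, and a spacelike piece could be pushed slightly into $D$.

\begin{theorem}\label{t2.1}
Let $n=2$, and let $g_1,g_2$ be metrics over $\Omega_1,\Omega_2$ with
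$\Lambda_1=\Lambda_2$ on $\R\times\Gamma$. Then there is a stationary isometry
$\psi$ of $(\R\times D_1,g_1)$ onto $(\R\times D_2,g_2)$ that extends as the
identity over $\Gamma$. If $D_1=\Omega_1$, then $D_2=\Omega_2$, and $\psi$ extends
to an isometry of $\R\times\overline\Omega_1$ onto $\R\times\overline\Omega_2$.
\end{theorem}

{\bf Remark 2.1.}
Nothing is assumed about the size or the shape of the ergoregion. If (\ref{1.2})
holds, then $D=\Omega$. For the draining vortex $v=(A\hat r+B\hat\theta)/r$,
$A<0$, $B\ne0$, modified near the origin, the circles $r>|A|$ are timelike. So
$D=\Omega\cap\{r>|A|\}$ is the whole exterior of the black hole, whereas [E2]
gives the metric only for $r\geq\sqrt{A^2+B^2}$. For a smooth vortex
$v=V(r)\hat\theta$ such that $V^2-1$ has only simple zeros, we have $D=\Omega$.
In this case the metric is determined everywhere, including the subsonic core.
\qed

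We say that $g$ has \emph{no hidden points} if every point of $\R\times\Omega$ is
joined to $\R\times\Gamma$ by a future directed timelike curve and by a past
directed one. The next theorem shows that the restriction $n=2$ cannot be removed
from Theorem \ref{t2.1}, and that $\Sigma$ cannot be omitted from (a).

\begin{theorem}\label{t2.2}
Let $n\ge2$, let $\Omega$ be a ball, and let $\Gamma=\p\Omega$. There are
stationary metrics $g_1,g_2$ with no hidden points, equal to the Minkowski metric
near the boundary, such that $\Lambda_1=\Lambda_2$, but no isometry between them
fixes the boundary. If $n\ge3$, both have $\Sigma=\emptyset$ and $D=\Omega$.
If $n=2$, both would have $D=\Omega$ if $\Sigma$ were omitted from {\rm(a)}.
\end{theorem}

These two metrics are conformal. Beyond a horizon the conformal class can be
lost as well.

\begin{theorem}\label{t2.3}
For every $n\ge2$ there are a ball with obstacles and stationary metrics
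$g_1,g_2$ over it, with no hidden points, such that $\Lambda_1=\Lambda_2$ on the
outer boundary $\Gamma$, but no conformal diffeomorphism between them fixes
$\R\times\Gamma$.
\end{theorem}

{\bf Remark 2.2.}
Each of these theorems answers the question of \S1 in the negative. We do not
know whether the \emph{conformal class} over $D$ is determined when $n\ge3$.
For $n=2$ we do not know whether the conformal class can be recovered across
nonisolated points of $\Sigma$ when there is no horizon.
\qed

The proof of Theorem \ref{t2.2} multiplies the metric by a power of a solution.
This device was used for partial data in [DKN] and [LO]. To treat full data we
need a solution with compact spatial support. We obtain it from a cascade of
frequencies in the manner of Pli\'s [P] and Miller [M].

\begin{lemma}\label{l2.1}
On the cylinder $\T_\theta\times\R_r$ there are a smooth real function
$w\not\equiv0$ and a smooth real symmetric matrix $B$, both supported in $|r|<1$,
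such that $\|B\|<\frac12$ and
$$
w_{rr}+{\rm div}(B\nabla w)=0 .
$$
\end{lemma}

{\bf Proof:}
For $j\ge j_0$, with $j_0$ large, put $k_j=2^j$, $\lambda_j=j^4$, $\ell_j=j^{-2}$.
Starting from $r=0$, lay down consecutive intervals
$J_{j_0},I_{j_0},J_{j_0+1},I_{j_0+1},\dots$ with $|J_j|=\ell_j$ and
$|I_j|=2\ell_j$. They fill an interval $[0,r_\infty)$ with $r_\infty<1$.
Fix a smooth $\chi$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on
$[\frac34,\infty)$. On $I_j$ let $s$ be $r$ minus the midpoint, and put
$$
w=e^{-j^3}\big[\chi(s/\ell_j)e^{\lambda_js}\cos k_j\theta
+\chi(-s/\ell_j)e^{2\lambda_js}\cos 2k_j\theta\big],\qquad
b=\lambda_j^2/k_j^2 .
$$
On $J_j$ put
$$
w=e^{\phi_j(r)}\cos k_j\theta,\qquad b=(\phi_j''+\phi_j'^{\,2})/k_j^2 .
$$
Here $\phi_j$ joins, by a cutoff on the scale $\ell_j$, the two affine exponents
prescribed by the adjacent intervals. Near $r=0$ we take $\phi_{j_0}=-j_0^3$.
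Then $w$ and $b$ are smooth for $0\le r<r_\infty$. We have $\phi_j\le-j^3/2$, and
each derivative of $\phi_j$ is bounded by a power of $j$. So all derivatives of
$w$ and $b$ tend to zero as $j\to\infty$.

The function $w_{rr}+bw_{\theta\theta}$ vanishes except on the sets
$\ell_j/2\le|s|\le3\ell_j/4$. On such a set one term of $w$ is not cut off. Let
$m(r)$ be its amplitude. The other term is smaller by the factor
$e^{-\lambda_j|s|}\le e^{-j^2/2}$. Thus $w_{rr}+bw_{\theta\theta}=h_\theta$, where
$h$ is supported in the same sets, and there
$$
|\nabla w|\ge m,\qquad |\p^\nu w|\le C_\nu2^{|\nu|j}m,\qquad
|\p^\nu h|\le C_\nu2^{(|\nu|+2)j}e^{-j^2/2}m .
$$
With $H=(h,0)$ in the coordinates $(\theta,r)$, put
$$
B'=-\frac{H\otimes\nabla w+\nabla w\otimes H}{|\nabla w|^2}
+\frac{(H\cdot\nabla w)\,\nabla w\otimes\nabla w}{|\nabla w|^4}
$$
on these sets, and $B'=0$ elsewhere. Then $B'\nabla w=-H$, and all derivatives of
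$B'$ tend to zero as $j\to\infty$. Take $B={\rm diag}(b,0)+B'$. Extend $w$ and $B$
by zero to $r\ge r_\infty$, and by reflection to $r<0$. For large $j_0$ we have
$\|B\|<\frac12$.
\qed

{\bf Proof of Theorem \ref{t2.2}.}
Embed $\T^{n-1}\times[-3,3]$ in $\Omega$, with coordinates
$(\theta_1,\dots,\theta_{n-1},r)$. Choose a Riemannian metric $h$ on
$\overline\Omega$ that is the flat product metric on this collar and is Euclidean
near $\p\Omega$. If $n=2$, put $\theta=\theta_1$ and $V_0=1$. If $n\ge3$, put
$\theta=\theta_1+\theta_2$ and $V_0=\sqrt2$. Let $V(r)\ge0$ be smooth, supported in
$|r|<3$, and equal to $V_0$ for $|r|\le2$, with $V'\ne0$ where $0<V<V_0$.
Regard $B(\theta,r)$ as a tensor in the directions $\p_{\theta_1},\p_r$, and
define $g_1$ by
$$
\G_1=\sqrt{\det h}\,\big[(\p_t+V\p_{\theta_1})^2-h^{-1}-B\big].
$$
This is a Lorentzian metric with $g^{00}>0$. The vectors close to
$\p_t+V\p_{\theta_1}$ are timelike, so there are no hidden points. All the tori
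$r={\rm const}$ are timelike, and $g_{00}>0$ outside the collar. If $n\ge3$, then
$Z=\{V=1\}$ and $\Sigma=\emptyset$. Sweeping by the tori gives the assertions
about $D$.

By the choice of $V_0$, the terms $V^2\p_{\theta_1}^2$ and
$\sum_i\p_{\theta_i}^2$ cancel on $w(\theta,r)$. Hence $P_1w=0$. Put $c=1+\e w>0$
and $\G_2=c^2\G_1$, i.e.\ $g_2=c^{4/(n-1)}g_1$. Since $P_1c=0$, we have
$P_2(u/c)=cP_1u$. Since $c=1$ near the boundary, $\Lambda_1=\Lambda_2$.

An isometry that fixes the boundary preserves the normal geodesics, so it is the
identity near the boundary. A Killing field is determined by its germ. Hence the
isometry preserves $\p_t$ and is stationary. Consequently
$$
\int_\Omega c^{2(n+1)/(n-1)}\sqrt{|g_1|}\,dx=\int_\Omega\sqrt{|g_1|}\,dx .
$$
The left side is strictly convex in $\e$, so this can hold for at most one small
$\e\ne0$.
\qed

{\bf Proof of Theorem \ref{t2.3}.}
Let $\omega$ be the unit ball of $\R^{n-1}$. Choose the obstacles to form the wall
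of a channel $(-3,3)\times\omega$, both ends of which open into the connected
remainder of $\Omega$. Let $v_0\ge0$ be smooth, even, supported in $(-2,2)$, and
equal to $2$ on $[-1,1]$. Let $\beta\ge0$ be smooth and positive exactly on
$(\frac14,\frac12)$. Put $v_1=v_0+\beta$ and $v_2(s)=v_1(-s)$. Take
$$
g_j=dt^2-(dx_1-v_j(x_1)dt)^2-|dx'|^2
$$
in the channel, and the Minkowski metric elsewhere. One can travel through the
channel from left to right, so there are no hidden points.

Let $E_j$ be the retarded Dirichlet Green operator of $g_j$ in the infinite guide
$\R\times\omega$. We claim that
\begin{equation}\label{2.1}
E_1F=E_2F\ \mbox{ for }|x_1|>2,\quad\mbox{whenever }\
{\rm supp}\,F\subset\{|x_1|>2\}.
\end{equation}
No future directed causal curve moves to the left in $|x_1|\le1$, and the metrics
agree outside $|x_1|<\frac12$. This proves (\ref{2.1}) except for transmission
from left to right.

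Take the Laplace transform in $t$, with $\lambda$ large, and project on a real
Dirichlet eigenfunction of $\omega$ with eigenvalue $\mu$. Then $E_j$ becomes a
bounded operator on $L^2(\R)$ with a kernel $R_j(s,s')$. For $s>2$ and $s'<-2$ the
kernel is annihilated by $\p^2-\lambda^2-\mu$ in each variable. Therefore it has
the form
$$
R_j(s,s')=T_j\,e^{-\sqrt{\lambda^2+\mu}\,(s-s')}.
$$
The map $(t,x_1)\mapsto(-t,-x_1)$ interchanges the metrics and reverses time, and
the advanced Green operator is the transpose of the retarded one. Hence
$R_2(s,s')=R_1(-s',-s)$. So $T_1=T_2$, and (\ref{2.1}) follows.

Let $u_1$ solve (\ref{1.1}) for $g_1$, with $f$ supported over $\Gamma$. Let
$\chi(x_1)$ be supported in $(-3,3)$ and equal to $1$ near $[-2,2]$, and put
$F=P_1(\chi u_1)$. Then $\chi u_1=E_1F$. Define $u_2=E_2F+(1-\chi)u_1$ in the
channel, and $u_2=u_1$ elsewhere. By (\ref{2.1}), $u_2$ solves (\ref{1.1}) for
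$g_2$. Thus $\Lambda_1=\Lambda_2$.

Suppose that a conformal diffeomorphism $\psi$ from $g_1$ to $g_2$ fixes
$\R\times\Gamma$. It preserves the metric and the second fundamental form of this
hypersurface, so there it has the $2$-jet of the identity. In dimension at least
three a conformal map is determined by its $2$-jet. Hence $\psi$ is the identity
over the complement of the part $|x_1|\le\frac12$ of the channel. It therefore
fixes the points with $x_1=-\frac12$. Near these points $g_1$ is flat. But $g_2$ is
the product of a flat factor and a surface of curvature $\pm\frac12(v_2^2)''$,
which is not constant in any neighborhood of $x_1=-\frac12$. Such a product is not
conformally flat, a contradiction.
\qed

\section{The proof of the main theorem.}

From now on $n=2$, and local space coordinates are denoted by $(x,y)$. Let $q$ be
the principal symbol of $P$, and $H_q$ its Hamiltonian vector field. We use the
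following case of the unique continuation theorem of Tataru [T], H\"ormander [H2]
and Robbiano--Zuily [RZ].

\begin{theorem}\label{t3.1}
Let the covector $d\Phi(z)$ be spacelike. Suppose that $H_q^2\Phi(z,\xi)>0$
whenever $\xi\ne0$, $\xi_0=0$ and $q=H_q\Phi=0$ at $(z,\xi)$. Then a smooth
solution of $Pu=0$ that vanishes in $\{\Phi>\Phi(z)\}$ near $z$ vanishes near $z$.
\end{theorem}

The condition on $H_q^2\Phi$ is void where $g_{00}>0$.

\medskip
{\bf The local step.}
Let $g_1,g_2$ be stationary metrics near the origin that coincide for $x\le0$, and
let $S=\{x=0\}$ be timelike. We consider two cases:
\begin{itemize}
\item[(E)] $g_{00}>0$ at the origin, or else $g_{00}=0$ and $\p_xg_{00}>0$ on $S$;
\item[(H)] $g_{00}<0$ at the origin, or else $g_{00}=0$ and $\p_xg_{00}<0$ on $S$.
\end{itemize}
For each metric redefine $y$, without changing it on $S$, so that $\G^{xy}=0$.
The two changes agree for $x\le0$. Now
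\begin{equation}\label{3.1}
q|_{\xi_0=0}=\G^{xx}(\xi_x^2-k\,\xi_y^2),\qquad \G^{xx}<0,
\end{equation}
where $k$ is $g_{00}$ times a negative function. Extend the coefficients to the
whole plane by composing them with $(\pi(x),\pi(y))$. Here $\pi$ is smooth, odd,
nondecreasing, equal to the identity near $0$, and constant for $|x|$ beyond a
small number.

Let $u_j^f$ be the solution of (\ref{1.1}) for $g_j$ in the half-plane $x\ge0$.
We assume that for some small $c>0$
\begin{equation}\label{3.2}
\p_xu_1^f=\p_xu_2^f\ \mbox{ on }S\mbox{ for }t<c,\qquad
f\in C_0^\infty\big((0,c)\times(-c,c)\big),
\end{equation}
and that the same holds after reversal of time.

\begin{theorem}\label{t3.2}
In both cases the following hold.

{\rm(i)} Near the origin there is a stationary isometry from $g_1$ to $g_2$ that
is the identity for $x\le0$.

{\rm(ii)} Every neighborhood $N$ of the origin contains a neighborhood $N'$ with
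the following property. Let $P_1u=0$ in $\R\times N$, where $u$ is smooth,
vanishes for $t\ll0$ or for $t\gg0$, and grows at most exponentially together with
its derivatives. If $u=0$ for $x<0$, then $u=0$ in $\R\times N'$.
\end{theorem}

{\bf Proof in case (E).}
All functions here are real. For each metric solve the eikonal equation with the
value $t$ on $\R\times S$. We get two solutions $\sigma=t-\theta^-(x,y)$ and
$\tau=t+\theta^+(x,y)$, with $\p_x\theta^\pm>0$. Define $\eta(x,y)$ and
$\eta'(x,y)$ by
$$
\G(d\tau,d\eta)=0,\qquad \G(d\sigma,d\eta')=0,\qquad \eta=\eta'=y\ \mbox{ on }S .
$$
Then $(\sigma,\tau,\eta)$ are Goursat coordinates as in [E1]. The map that
identifies these coordinates for the two metrics is stationary and is the identity
for $x\le0$. We shall prove that it is an isometry.

In these coordinates $\p_t=\p_\sigma+\p_\tau$, the half-plane is
$\{\sigma\le\tau\}$, and
$$
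\G_j^{\sigma\sigma}=\G_j^{\tau\tau}=\G_j^{\tau\eta}=0,\qquad
\mu_j\equiv\G_j^{\sigma\tau}>0 .
$$
Consequently
\begin{equation}\label{3.3}
\mu_j^{-1/2}P_j\,\mu_j^{-1/2}=2\p_\sigma\p_\tau+L_j,
\end{equation}
where $L_j$ contains only derivatives in $\sigma$ and $\eta$.

\begin{lemma}\label{l3.1}
Let $R$ be small and $0<\tau_0-s<R^2$. Let $v\in L^2$ solve $P_jv=0$ in the set
$\{\sigma>s,\ \tau<\tau_0,\ |\eta|<2R,\ x>-R\}$ and vanish for $x<0$. Then $v=0$ in
the part $|\eta|<R$ of this set.
\end{lemma}

{\bf Proof:}
After mollifying in $t$ we may assume that the wave front set of $v$ lies in
$\{\xi_0=q=0\}$. This set has no points over $x>0$. It has points over $S$ only if
$g_{00}=0$ on $S$. At such points (\ref{3.1}) gives
$$
\xi_x=0,\qquad H_qx=0,\qquad H_q^2x=2(\G^{xx})^2\,\p_xk\,\xi_y^2<0 .
$$
So the bicharacteristic enters $x<0$, and $v$ is smooth by propagation of
singularities. Theorem \ref{t3.1} with $\Phi=-x$ shows that $v=0$ near $S$.

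Fix $z_0$ in the set, with $x(z_0)>0$ and $|\eta(z_0)|<R$. Move $s$ and $\tau_0$
slightly inward, and put
$$
X=\sigma-s-(\eta'-\eta'(z_0))^2,\qquad X'=\tau_0-\tau-(\eta-\eta(z_0))^2 .
$$
The set $\{X\ge0,\ X'\ge0,\ x\ge0\}$ is compact and lies in the domain of $v$.
On it $\G(dX,dX)\le0$, $\G(dX',dX')\le0$, and $\G(dX,dX')=-\mu_j+O(R)<0$. Hence
$d(XX')$ is spacelike where $X,X'>0$. If $z_0\in{\rm supp}\,v$, then $XX'$ has a
positive maximum on the part of ${\rm supp}\,v$ in this set. The maximum is
attained where $x>0$, which contradicts Theorem \ref{t3.1}.
\qed

Lemma \ref{l3.1} and translation in $t$ give (ii).

Fix $\tau_0\in(c/2,c)$, and let $Y=\{\tau=\tau_0,\ \sigma\le\tau_0\}$ with the
measure $d\sigma\,d\eta$. Write $\tilde u_j=\sqrt{\mu_j}\,u_j$. Green's formula in
$\{\sigma\le\tau\le\tau_0\}$ expresses
$\int_Y(\tilde u_j^f\p_\sigma\tilde u_j^h-\tilde u_j^h\p_\sigma\tilde u_j^f)$
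through the Cauchy data on $S$. The integral with the plus sign is the integral of
$\mu_jfh$ over the edge $\sigma=\tau_0$. Since $\mu_1=\mu_2$ on $S$, (\ref{3.2})
gives
\begin{equation}\label{3.4}
\int_Y\tilde u_1^f\,\p_\sigma\tilde u_1^h=\int_Y\tilde u_2^f\,\p_\sigma\tilde u_2^h .
\end{equation}
Multiplying the equation by $\p_tu$ and integrating, we get in the same way
\begin{equation}\label{3.5}
Q_1(u_1^f)=Q_2(u_2^f),\qquad
Q_j(u)=\int_Y\Big(\mu_ju_\sigma^2-\G_j^{\sigma\eta}u_\sigma u_\eta
-\tfrac12\G_j^{\eta\eta}u_\eta^2\Big).
\end{equation}
The integrand is $-\frac12\G_j(\xi,\xi)$ for
$\xi=u_\sigma(d\sigma-d\tau)+u_\eta\,d\eta$, and this covector has $\xi_0=0$.
By (\ref{3.1}),
\begin{equation}\label{3.6}
C^{-1}\int_Y(\tau_0-\sigma)(u_\sigma^2+u_\eta^2)\le Q_j(u)\le C\|u\|_{H^1(Y)}^2 .
\end{equation}

Let $\F(s,R)=C_0^\infty((s,c)\times(-R,R))$. Let $\W(s,R)$ be the space of smooth
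functions on $Y$ with compact support in $\{\sigma>s,\ |\eta|<R\}$. They need not
vanish on the edge.

\begin{lemma}[Density lemma]\label{l3.2}
Let $R$ be small and $0<\tau_0-s<R^2$. Each $w\in\W(s,R)$ is a limit in $H^1(Y)$
of traces $u_j^f|_Y$ with $f\in\F(s,2R)$.
\end{lemma}

{\bf Proof:}
Let $\ell$ be a continuous functional on $H^1(Y)$ that annihilates these traces.
For $F\in L^2$ supported in $\{\sigma>s,\ |\eta|<2R,\ x\ge0\}$ near the origin, let
$KF$ be the retarded solution of $P_ju=F$ with zero Dirichlet data. The energy
inequality gives $\|KF\|_{H^1(Y)}\le C\|F\|_{L^2}$. Hence $\ell(KF|_Y)=\int vF$ for
some $v\in L^2$, and $v=0$ for $\tau>\tau_0$. Extend $v$ by zero to $x<0$.

Let $\Theta$ be smooth, with compact support near the origin in
$\{\sigma>s,\ |\eta|<2R,\ t<c\}$. For $x\ge0$ we have
$\Theta=KP_j\Theta+u_j^{\Theta|_S}$. Therefore
$$
\ell(\Theta|_Y)=\int v\,P_j\Theta .
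$$
Taking $\Theta$ supported in $\tau<\tau_0$, we see that $v$ satisfies the
hypotheses of Lemma \ref{l3.1}. So $v=0$ for $|\eta|<R$. Taking for $\Theta$ an
extension of $w$ supported in $|\eta|<R$, we get $\ell(w)=0$.
\qed

\begin{lemma}\label{l3.3}
For small $R$ and all $h\in\F(0,c)$ we have $\tilde u_1^h=\tilde u_2^h$ on
$Y\cap\{\tau_0-R^2<\sigma<\tau_0,\ |\eta|<R\}$.
\end{lemma}

{\bf Proof:}
Fix $s\in(\tau_0-R^2,\tau_0)$ and $\phi\in C_0^\infty(-R,R)$. Let $\chi$ be smooth,
vanish near $(-\infty,0]$, and equal $1$ on $[1,\infty)$. Put
$w_1=\phi(\eta)\chi((\sigma-s)/\e)$, with $\e$ small. By Lemma \ref{l3.2} there are
$f_m\in\F(s,2R)$ with $\tilde u_1^{f_m}\to w_1$ in $H^1(Y)$.

The traces of $u_2^{f_m}$ are supported in $\{\sigma\ge s,\ |\eta|<3R\}$. For such
functions we have Hardy's inequality
$\int_Yu^2\le4\int_Y(\tau_0-\sigma)^2u_\sigma^2$. So (\ref{3.5}) and (\ref{3.6})
show that $\tilde u_2^{f_m}$ converges in $L^2(Y)$ to some $w_2$, with convergence
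in $H^1$ away from the edge. They also give
$\|\p_\sigma(w_2/\sqrt{\mu_2})\|^2\le C/\e$ on the strip $s<\sigma<s+\e$.
By Poincar\'e's inequality,
\begin{equation}\label{3.7}
\|w_j\|_{L^2(s<\sigma<s+\e)}\le C\sqrt\e,\qquad j=1,2 .
\end{equation}
Passing to the limit in (\ref{3.4}), we obtain
\begin{equation}\label{3.8}
\int_Yw_1\,\p_\sigma\tilde u_1^h=\int_Yw_2\,\p_\sigma\tilde u_2^h,\qquad h\in\F(0,c).
\end{equation}

First let $h\in\F(s+\e,6R)$. The left side of (\ref{3.8}) is then the integral of
$\phi\,\tilde u_1^h$ over the edge, where $\tilde u_1^h=\tilde u_2^h$. So it equals
$\int_Y\phi\,\p_\sigma\tilde u_2^h$. By Lemma \ref{l3.2}, with $3R$ in place of
$R$, the functions $\p_\sigma\tilde u_2^h$ approximate in $L^2$ every test function
in $\{\sigma>s+\e,\ |\eta|<3R\}$. Hence $w_2=\phi$ for $\sigma>s+\e$.

Now fix any $h\in\F(0,c)$, and let $\e\to0$ in (\ref{3.8}). By (\ref{3.7}) the strip
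contributes $O(\e)$. We find that
$$
\int\phi(\eta)\big[\tilde u_j^h(\tau_0,\tau_0,\eta)-\tilde u_j^h(s,\tau_0,\eta)\big]d\eta
$$
does not depend on $j$. The edge values agree, and $s$ and $\phi$ are arbitrary.
\qed

Letting $\tau_0$ vary and using (\ref{3.3}), we get $(L_1-L_2)\tilde u_1^h=0$ on the
set in Lemma \ref{l3.3}. The operator $L_1-L_2$ is tangent to $Y$, so Lemma
\ref{l3.2} gives $L_1=L_2$ there. By stationarity, $L_1=L_2$ over a neighborhood of
the origin. In particular $\G_1/\mu_1=\G_2/\mu_2$. Since $P_21=0$, (\ref{3.3})
shows that $\sqrt{\mu_2/\mu_1}-1$ is annihilated by $P_1$. It vanishes for $x\le0$,
and so near the origin by Lemma \ref{l3.1}. Thus $\G_1=\G_2$.
\qed

\medskip
{\bf Proof in case (H).}
Now $k>0$ for $x>0$. The characteristics $dy/dx=\pm\sqrt k$ define coordinates
$a,b$ in $x>0$, with $a=b=y$ on $S$ and $a\le y\le b$. The equation of the
characteristics is smooth in the variables $(\sqrt x,y)$, and $a,b$ are $C^1$ up to
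$S$. Let $\varphi$ be the map that identifies $(a,b)$ for the two metrics. It is a
homeomorphism of the half-plane, a diffeomorphism for $x>0$, and the identity on
$S$. This is the map considered in [E3].

For $x>0$ the covectors $da,db$ are null, and
$\G(da,db)=2\G^{yy}a_yb_y>0$. So they belong to the same half of the cone. After a
possible reflection of $y$,
\begin{equation}\label{3.9}
a\mbox{ and }b\mbox{ are nondecreasing on future directed causal curves in }x\ge0 .
\end{equation}
Put $P_j(\lambda)=e^{-\lambda t}P_je^{\lambda t}$, acting on functions of $(x,y)$.
Let $\Pi=\{0\le x\le\delta\}$, with $\delta$ small, and
$\langle\lambda\rangle=1+|\lambda|$. For $z\in\Pi$ let
$\Delta(z)=\{a\ge a(z),\ b\le b(z)\}$ be the characteristic triangle with vertex
$z$ and base on $S$.

The following lemma is a case of the theory of weakly hyperbolic equations [O].
We include the proof because we need the dependence on $\lambda$.

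\begin{lemma}\label{l3.4}
Let $0\le x_*\le\delta$ and $\lambda\in\C$. For Cauchy data
$h=(h_0,h_1)\in C_0^\infty(\R)^2$ on the line $x=x_*$ there is a unique compactly
supported $u\in C^\infty(\Pi)$ with $P_j(\lambda)u=0$. It is entire in $\lambda$,
its support spreads within the characteristics, and
$$
\|u\|_{C^m(\Pi)}\le C_m\langle\lambda\rangle^{N}e^{C_m\sqrt\delta\,|\lambda|}\|h\|_{H^N},
\qquad N=N(m),
$$
with $C_m$ independent of $\delta$ and $x_*$. Any smooth solution is determined in
$\Delta(z)$ by its Cauchy data on the base.
\end{lemma}

{\bf Proof:}
Allowing a source $F$, we write the equation as
$$
u_{xx}=\p_y(ku_y)+\beta_1u_x+\beta_2u_y+\beta_0u+F .
$$
Here $\beta_1,\beta_2=O(\langle\lambda\rangle)$ and
$\beta_0=O(\langle\lambda\rangle^2)$, together with their derivatives. We have
$$
k\ge x/C,\qquad |\p_y^lk|\le C_lk,\qquad -Ck\le k_x\le(x^{-1}+C)k .
$$
Put
$$
E(x)=\sum_{l\le m}\int\big(|\p_y^lu_x|^2+k|\p_y^{l+1}u|^2
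+\langle\lambda\rangle^2|\p_y^lu|^2\big)dy .
$$
Differentiating and integrating by parts, we get
$$
-M\le E'\le x^{-1}E+M,\qquad
M=C\langle\lambda\rangle x^{-1/2}E+C\|F\|_{H^m}E^{1/2}.
$$
Since $x^{-1/2}$ is integrable, the left inequality gives the estimate from
$x=x_*$ down to $x=0$. In the opposite direction subtract $h_0+xh_1$, so that the
data on $S$ vanish and $E=O(x^2)$. Then apply Gronwall's inequality to $E/x$, using
the right inequality. Higher derivatives in $x$ are estimated from the equation.

The equation is strictly hyperbolic for $x>0$. For zero data on $S$, solve with
zero data on $x=\e$ and let $\e\to0$. The estimates are uniform in $\e$, and the
support property passes to the limit. Uniqueness and analyticity in $\lambda$ follow
from the estimates. For the last assertion, apply uniqueness and the support
property to a solution cut off outside $\Delta(z)$.
\qed

Lemma \ref{l3.4} and the Laplace transform in $t$ give (ii).

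For a solution $u$ of $P_1(\lambda)u=0$ in $\Pi$, let $U_\lambda u$ be the solution
of $P_2(\lambda)v=0$ with the same Cauchy data on $S$. The map $U_\lambda$ is a
bijection. Fix a small triangle $\Delta=\{a\ge-\e_0,\ b\le\e_0\}$ of the metric
$g_1$, with $\e_0<c$, such that $\Delta$ and $\varphi(\Delta)$ lie in $x<\delta$.

\begin{lemma}\label{l3.5}
Let $\delta$ be small enough, and let $z\in\Delta$, $x(z)>0$. If the Cauchy data of
$u$ on the line $x=x(z)$ vanish near $z$, then $(U_\lambda u)(\varphi(z))=0$.
\end{lemma}

{\bf Proof:}
Split the data into parts supported in $y>y(z)$ and in $y<y(z)$. Reversal of $t$
and $y$ interchanges the two parts, so we consider only the first. Keep these data
fixed, and let $u_\lambda$ be the corresponding solution for each $\lambda$. By
Lemma \ref{l3.4},
$$
I(\lambda)=(U_\lambda u_\lambda)(\varphi(z))
$$
is entire, of exponential type at most $C\sqrt\delta$. Also $u_\lambda$ is
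supported in $\{a>a(z)\}\cup\{b>b(z)\}$.

Let $\chi$ be a cutoff supported in $\{x<\delta,\ |y|<c\}$ and equal to $1$ near
$\Delta(z)$. Then $P_1(\lambda)(\chi u_\lambda)$ is supported in $\{b>b(z)\}$, and
$f=\chi u_\lambda|_S$ is supported in $\{y>a(z)\}$.

Let $\lambda$ be real and large. By the energy estimates, the Dirichlet problem in
the half-plane with data $e^{\lambda t}f$ has a unique retarded solution
$e^{\lambda t}v_j(x,y)$, with $v_j$ in all Sobolev spaces. Such solutions are
supported in the causal future of their boundary and interior sources. Apply this
and (\ref{3.9}) to $v_1-\chi u_\lambda$ and to $v_2$. We get
\begin{equation}\label{3.10}
v_1=u_\lambda\ \mbox{ in }\Delta(z),\qquad v_2(\varphi(z))=0 .
\end{equation}

Split $e^{\lambda t}f$ by a cutoff into parts supported in $t>-3c/4$ and in
$t<-c/2$. By (\ref{3.2}), translated in time, the first part gives the same Neumann
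data at $t=0$ for both metrics. The energy estimates for the second part give
\begin{equation}\label{3.11}
\|\p_x(v_1-v_2)|_S\|_{H^m}\le C\lambda^Ne^{-c\lambda/2}\|f\|_{H^N}.
\end{equation}
By (\ref{3.10}), the solution $U_\lambda u_\lambda-v_2$ has the Cauchy data
$(0,\p_x(v_1-v_2))$ on the base of $\Delta(z)$, and its value at $\varphi(z)$ is
$I(\lambda)$. So Lemma \ref{l3.4} and (\ref{3.11}) give
$$
|I(\lambda)|\le C\lambda^{N}e^{(C\sqrt\delta-c/2)\lambda},\qquad\lambda\to+\infty .
$$
The constants multiplying $\sqrt\delta$ do not depend on $\delta$ or $z$. An entire
function of exponential type $\kappa$ that is $O(e^{-\kappa'\lambda})$ on the
positive axis, with $\kappa'>\kappa$, vanishes identically. Hence $I\equiv0$ for
small $\delta$.
\qed

\begin{lemma}\label{l3.6}
For $\lambda\in i\R$ there is a function $\gamma_\lambda$, independent of $u$, such
that $(U_\lambda u)\circ\varphi=\gamma_\lambda u$ in the interior of $\Delta$.
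\end{lemma}

{\bf Proof:}
By Lemmas \ref{l3.4} and \ref{l3.5}, $(U_\lambda u)(\varphi(z))$ is a distribution
of bounded order in the Cauchy data on $x=x(z)$, supported at $z$. The equation
expresses $u_{ab}$ through terms of lower order. So the jet of a solution is freely
parametrized by $u$ and its pure derivatives $\p_a^lu$, $\p_b^lu$. Thus
\begin{equation}\label{3.12}
(U_\lambda u)\circ\varphi=\gamma_\lambda u+\sum_{l=1}^N(A_l\p_a^lu+B_l\p_b^lu).
\end{equation}
The coefficients are smooth, as one sees by inserting solutions whose jets form a
basis.

Suppose that $l\ge1$ is the largest index with $A_l\not\equiv0$, and let
$A_l(z)\ne0$. Take a geometric optics solution
$u=e^{i\rho a}(u_0+O(\rho^{-1}))$, $\rho\to+\infty$, with $u_0(z)\neq0$ and with
Cauchy data on $x=x(z)$ supported close to $z$. By (\ref{3.12}),
\begin{equation}\label{3.13}
(U_\lambda u)\circ\varphi=(i\rho)^le^{i\rho a}\big(A_lu_0+O(\rho^{-1})\big)
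\end{equation}
near the line $x=x(z)$, and this expansion may be differentiated.

For imaginary $\lambda$ and any solution $u$, the plane vector field
$$
J^j={\rm Im}\Big[\,\overline u\,\Big(\sum_{k=1}^2\G^{jk}\p_ku+\lambda\G^{j0}u\Big)\Big]
$$
is divergence free. Our $u$ vanishes near the sides of $\Delta$ for $x\le x(z)$.
By (\ref{3.12}), so does $(U_\lambda u)\circ\varphi$. The fluxes of $u$ and
$U_\lambda u$ through the base are equal. Hence the flux of $u$ through the segment
$\Delta\cap\{x=x(z)\}$ equals the flux of $U_\lambda u$ through the image of this
segment. The first flux is $O(\rho)$. The image is transversal to the
characteristics, so by (\ref{3.13}) the second is of exact order $\rho^{2l+1}$.
This is a contradiction. Thus all $A_l$ vanish, and likewise all $B_l$.
\qed

For $\lambda=0$ the constant $1$ solves both equations, so $\gamma_0=1$. The
solutions of $P_j(0)u=0$ with Cauchy data $(0,1)$ and $(y,0)$ near the base form a
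coordinate system near the origin, and $\varphi$ identifies the two systems.
Therefore $\varphi$ is smooth up to $S$ near the origin, with $d\varphi=I$ on $S$.
Pull $g_2$ back by $\varphi$. Then $U_\lambda u=\gamma_\lambda u$. So
$\gamma_\lambda$ is smooth up to $S$ and equals $1$ on $S$. It has no zeros,
because $U_\lambda$ is onto.

At a point with $x>0$ the $2$-jets of solutions fill the hyperplane defined by the
equation. Hence
$$
\gamma_\lambda^{-1}P_2(\lambda)\gamma_\lambda=m\,P_1(\lambda),\qquad
m=\G_2^{xx}/\G_1^{xx}.
$$
For $\lambda=0$ both operators are in divergence form, so
$\sum_{j=1}^2\G_1^{jk}\p_jm=0$ for $k=1,2$. The spatial matrix is invertible for
$x>0$, and $m=1$ on $S$. Thus $m=1$. Comparing the terms of first order, we now get
$$
\sum_{j=1}^2\G_1^{jk}\,\p_j\gamma_\lambda/\gamma_\lambda
=\lambda(\G_1^{0k}-\G_2^{0k}),\qquad k=1,2 .
$$
It follows that $\gamma_\lambda=e^{-\lambda\alpha}$, where $\alpha$ is real,
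independent of $\lambda$, smooth up to $S$, and zero on $S$. The identity
$e^{\lambda\alpha}P_2(\lambda)e^{-\lambda\alpha}=P_1(\lambda)$ is polynomial in
$\lambda$. It says that $t\mapsto t+\alpha$ carries $P_1$ to $P_2$.

We have obtained a stationary isometry for $x\ge0$ that is the identity on $S$.
It preserves the geodesics normal to $\R\times S$. So it coincides with the map
that identifies the Fermi coordinates of this hypersurface for the two metrics.
That map is smooth across $S$ and is the identity for $x\le0$. This completes the
proof of Theorem \ref{t3.2}.
\qed

\medskip
{\bf The global step.}
Let $G_j^\pm$ be the retarded and advanced Green operators of
$|g_j|^{-1/2}P_j$ in $\R\times\Omega_j$, with the Dirichlet condition. Their kernels
with respect to the volume form satisfy $G_j^-(z,w)=G_j^+(w,z)$. A \emph{matching}
is a connected open set $A\subset\Omega_1$, together with an injective stationary
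isometry $\psi=(t+\alpha,\varphi)$ of $\R\times A$ into $\R\times\Omega_2$, such
that
\begin{equation}\label{3.14}
G_1^\pm(z,w)=G_2^\pm(\psi(z),\psi(w))\quad\mbox{for }z,w\mbox{ over }A .
\end{equation}

The local isometries of Theorem \ref{t1.1} all identify the Fermi coordinates of
the boundary. So they give one isometry $\psi$ over a connected one-sided
neighborhood $A_0\subset\Omega_1^{\rm ext}$ of $\Gamma$. Let $u_1,u_2$ solve
(\ref{1.1}) with the same $f\in C_0^\infty(\R\times\Gamma)$. Then
$u_1-u_2\circ\psi$ has zero Cauchy data on $\Gamma$. By the Laplace transform and
elliptic unique continuation, it vanishes over $A_0$. Green's formula now shows
that $G_1^-F$ and $G_2^-\psi_*F$ have the same Cauchy data on $\Gamma$, for every
$F$ supported over $A_0$. Unique continuation again gives (\ref{3.14}).

By Zorn's lemma this matching extends to a maximal matching $(A,\psi)$. We shall
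prove that $A$ has properties (a) and (b). By a \emph{side at $p$} we mean one side
of a smooth timelike curve through $p$, within a small neighborhood of $p$.

\begin{lemma}\label{l3.7}
Let $W$ be a side at $p\in\Omega_j$, and let $w$ lie over a point close enough to
$p$. Then $G_j^+(\cdot,w)$ does not vanish over $W$. If $z\in\R\times\Omega_j$ and
$G_j^\pm(\cdot,z)=G_j^\pm(\cdot,w)$ over $W$ for both signs, then $z=w$.
\end{lemma}

{\bf Proof:}
Since the curve is timelike, two different short future directed null geodesics
from $w$ enter $\R\times W$. The distribution $G_j^+(\cdot,w)$ is singular along
both (cf.\ [DH], \S6.5). This proves the first assertion.

If $z\ne w$, one of these geodesics avoids $z$. Then $G_j^+(\cdot,z)$ is singular
along it over $W$. By propagation of singularities it is singular at $w$. Hence
$t(w)>t(z)$. The same argument with $G_j^-$ gives $t(w)<t(z)$, a contradiction.
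\qed

\begin{lemma}\label{l3.8}
Let $W\subset A$ be a side at $p\in\overline\Omega_1$. Then $\alpha|_W$ and
$\varphi|_W$ extend smoothly to a neighborhood of $p$, with $d\varphi(p)$
invertible. Moreover, $\varphi(p)\in\p\Omega_2$ if and only if $p\in\p\Omega_1$.
\end{lemma}

{\bf Proof:}
Extend both metrics slightly beyond the boundaries. Take a short future directed
timelike geodesic $\gamma:[0,1]\to\R^3$ that ends over $p$, transversally to the
curve, and otherwise lies over $W$. There is also a future directed timelike curve
from $\gamma(1)$ into $\R\times W$. Translating it, we join all $\gamma(s)$ with $s$
near $1$ to one later point by timelike curves over $W$.

Since $A$ is connected, $\psi$ preserves the time orientation. Hence $t$ is bounded
on $\psi\circ\gamma$. A causal curve on which $t$ is bounded has an endpoint, so the
geodesic $\psi\circ\gamma$ extends beyond $s=1$. Therefore
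$$
\exp_{\psi(\gamma(0))}\circ\, d\psi\circ\exp_{\gamma(0)}^{-1}
$$
is smooth near $\gamma(1)$. By transversality it equals $\psi$ over $W$ near
$\gamma(1)$. By continuity its differential at $\gamma(1)$ is an isometry.
Restricting it to a slice $t={\rm const}$ gives the required extension.

Suppose that exactly one of $p$ and $\varphi(p)$ is a boundary point. By
(\ref{3.14}) and the Dirichlet condition, the Green function with its pole over the
other point vanishes over $W$ or over $\varphi(W)$, respectively. This contradicts
Lemma \ref{l3.7}.
\qed

\begin{lemma}\label{l3.9}
Let $W\subset A$ be a side at $p\in\Omega_1$. Suppose that either $g_{00}(p)\ne0$,
or $p\in Z\setminus\Sigma$ and $W$ is a side of $Z$. Then $p\in A$.
\end{lemma}

{\bf Proof:}
Use Lemma \ref{l3.8} to pull $g_2$ back to a neighborhood of $p$, and choose
coordinates with $W=\{x<0\}$. We are then in case (E) or (H).

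We check (\ref{3.2}). Let $c$ be small. Extend $u_1^f$ smoothly to $x<0$, keeping
its support in $t>0$ and close to $p$. For $t<c$ the extension equals $G_1^+F$,
where $F$ is smooth and supported in $x\le0$. Such an $F$ is a limit of functions
supported in $x<0$. So $G_2^+F=G_1^+F$ for $x\le0$ near $p$, by (\ref{3.14}). By
finite speed of propagation, $G_2^+F=u_2^f$ for $x\ge0$, $t<c$. This proves
(\ref{3.2}). The time-reversed statement follows in the same way from $G_j^-$.

By Theorem \ref{t3.2}(i) there is an injective stationary isometry $\psi'$ over a
neighborhood $N$ of $p$ that agrees with $\psi$ over $W\cap N$. Let $F$ be supported
over $W\cap N$. Then
\begin{equation}\label{3.15}
G_1^\pm F-(G_2^\pm\psi_*F)\circ\psi'
\end{equation}
solves the homogeneous equation over $N$ and vanishes over $W\cap N$. By Theorem
\ref{t3.2}(ii) it vanishes over a smaller neighborhood $N'$, independent of $F$.
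Thus, for $z$ over $W\cap N$ and $w$ over $N'$,
$$
G_1^\pm(z,w)=G_2^\pm(\psi(z),\psi'(w)).
$$
Compare this with (\ref{3.14}), after shrinking $N'$. If $w$ lies over $N'\cap A$,
Lemma \ref{l3.7} for $g_2$ gives $\psi'(w)=\psi(w)$. If $\psi'(w)=\psi(w')$, with
$w$ over $N'$ and $w'$ over $A$, Lemma \ref{l3.7} for $g_1$ gives $w=w'$. So $\psi$
and $\psi'$ define one injective isometry over $A\cup N'$, which we again call
$\psi$.

Now (\ref{3.15}) solves the homogeneous equation over $N'$ for every $F$ supported
over $A\cup N'$. If $F$ is supported over $A$, it vanishes over $W\cap N'$, and
hence over a smaller disc $N''$. By transposition, (\ref{3.14}) holds for $z$ over
$A$ and $w$ over $N''$. So (\ref{3.15}) vanishes over $W\cap N'$, and therefore over
$N''$, also for $F$ supported over $N''$. Thus $A\cup N''$ carries a matching, and
$p\in A$ by maximality.
\qed

Where $g_{00}>0$ every curve is timelike. Touching $\p A$ by small discs and using
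Lemma \ref{l3.9}, we see that $A$ contains every component of $\{g_{00}>0\}$ that it
meets. In particular $A\supset\Omega_1^{\rm ext}$.

To prove (a) it remains to consider an arbitrary side $W\subset A$ at a point
$p\in Z\setminus\Sigma$. Take $x=-g_{00}$ as a coordinate, with $p$ at the origin.
By Lemma \ref{l3.9} it is enough to show that $A$ contains one side of $Z$ near $p$.
This is clear if $W$ contains points with $x<0$ arbitrarily close to $p$.

Otherwise $W\supset\{x>Cy^2\}$ near $p$, for some $C>0$. Consider the box
$0\le x\le2C\rho^2$, $|y|\le\rho$, with $\rho$ small. Suppose that it contains a
point $(x_*,y_*)\notin A$ with $x_*>0$ and $|y_*|\le\rho/2$. On the complement of
$A$ in the box, the function $x-4C(y-y_*)^2$ has a positive maximum. This maximum is
attained in the interior of the box, where $g_{00}<0$. The level curve through that
point is timelike, and one side of it lies in $A$. This contradicts Lemma
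\ref{l3.9}. So $A$ contains the side $x>0$ near $p$, and (a) holds.

To prove (b), let $A$ contain a punctured disc about $p$. Choose two timelike lines
through $p$, and apply Lemma \ref{l3.8} to their four sides. It follows that $\psi$
extends as a smooth isometry over $p$. The extension is injective, since it is open
and $\psi$ is injective. The equality $G_1^\pm F=(G_2^\pm\psi_*F)\circ\psi$ extends
over $p$ by continuity when $F$ is supported over $A$. By transposition and
continuity it holds for all $F$ supported over $A\cup\{p\}$. Hence $p\in A$.

We have shown that $A\supset D_1$. The inverse of $\psi$ is a maximal matching for
the pair $(g_2,g_1)$, so $\varphi(A)\supset D_2$. A stationary isometry preserves
$g_{00}$, the set $\Sigma$, and timelike curves. Hence $\varphi^{-1}(D_2)$ contains
$\Omega_1^{\rm ext}$ and has properties (a) and (b). Therefore
$\varphi(D_1)\subset D_2$, and by symmetry $\varphi(D_1)=D_2$.

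Finally, let $D_1=\Omega_1$. By Lemma \ref{l3.8}, $\varphi$ extends to a local
diffeomorphism $\overline\Omega_1\to\overline\Omega_2$ that takes the boundary to
the boundary. Its image is open and compact, so it is onto. It is injective, because
it is injective in the interior. This completes the proof of Theorem \ref{t2.1}.
\qed

\end{document}
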